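\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[mathscr]{euscript}
\usepackage[margin=1in]{geometry}

\newcommand{\mk}{\Bbbk}
\newcommand{\mN}{\mathbb{N}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\mS}{\mathbb{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\JJJ}{\mathscr{J}}
\newcommand{\pe}{\mathfrak{pe}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\cu}{{\cup}}
\newcommand{\ca}{{\cap}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thmA}{Theorem}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}

\title{The block idempotents of the periplectic Brauer algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Coulembier's classification of the blocks of the periplectic Brauer algebra $A_n$, in characteristic zero and in every characteristic larger than $n$. The block idempotents are written down in terms of Jucys-Murphy elements, and their centrality is checked on generators. As an application, we count the blocks of the periplectic Lie superalgebra without using the first fundamental theorem of invariant theory.
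\end{abstract}

\maketitle

\section{Introduction}

The periplectic Brauer algebra $A_n$ first appeared in Moon's work \cite{Moon} on tensor powers of the natural module of the periplectic Lie superalgebra $\pe(m)$. Kujawa and Tharp described it in \cite{KT} as a signed version of the Brauer algebra with parameter zero, and classified its simple modules. Its blocks were found by Coulembier in \cite[Theorem~1]{Co}. The aim of this paper is to derive that theorem directly from the defining relations.

Let $\mk$ be an algebraically closed field of characteristic $p\ge 0$, let $n\ge2$, and put $\JJJ^0(n):=\{n,n-2,\ldots\}\cap\mZ_{>0}$. For a partition $\lambda$, let $\gamma(\lambda)$ be the number of its boxes of even content minus the number of its boxes of odd content.

\begin{thmA}[Block decomposition]\label{ThmA}
The simple $A_n$-modules $L(\lambda)$ are parametrised by the $p$-restricted partitions $\lambda$ with $|\lambda|\in\JJJ^0(n)$. If $p\notin[2,n]$, the following are equivalent:
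\begin{enumerate}
\item $L(\lambda)$ and $L(\mu)$ lie in one block;
\item the $2$-cores of $\lambda$ and $\mu$ coincide;
\item $\gamma(\lambda)=\gamma(\mu)$.
\end{enumerate}
\end{thmA}

The substantial implication is (1)$\Rightarrow$(3). Our proof rests on the observation that $\gamma$ is the eigenvalue of a central element. For $p=0$, this element is
\begin{equation}\label{eqZ}
(-1)^{x_1}+(-1)^{x_2}+\cdots+(-1)^{x_n},
\end{equation}
where the $x_j$ are the Jucys-Murphy elements and $(-1)^x$ acts as $(-1)^i$ on the generalised $i$-eigenspace of $x$. The eigenvalues at the two ends of a cup or cap differ by one, so their contributions to \eqref{eqZ} cancel. The same construction works for $p>n$, and it produces the block idempotents, see Theorem~\ref{ThmE}.

The proof in \cite{Co} goes through cell modules. It constructs a quasi-hereditary algebra containing $A_n$, proves a twisted BGG reciprocity, filters the restrictions of the cell modules, builds Murphy bases and shows that the $x_j$ act triangularly on them. The extension to all odd characteristics in \cite{BCD} and the $q$-analogue in \cite{RS} also work with cell modules. We need none of these steps. Our input for Theorem~\ref{ThmA} is the definition of the periplectic Brauer category and the textbook facts in Section~\ref{SecPrel}. The results on quasi-heredity and cell modules in \cite[Theorems~2 and~3]{Co} are neither used nor reproved.

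Several ingredients have earlier sources. The elements $x_j$ and their relations come from \cite[\S6]{Co}, see also \cite{B2}; we include the short verification. Obtaining block idempotents as sums of spectral idempotents of Jucys-Murphy elements is Murphy's method for symmetric groups \cite{Mu}. Lemma~\ref{LemPath} adapts an argument of Okounkov and Vershik \cite{OV}. The implication (2)$\Rightarrow$(1) uses the same sign argument as \cite[\S7.2]{Co}, but we apply it to central characters, which makes reciprocity unnecessary. Closest to Section~\ref{SecJM} is Nehme's presentation of the periplectic Brauer category over $\mathbb{C}$ in terms of the spectral idempotents \cite{Ne}, see also \cite{NS}. The centrality of \eqref{eqZ} can be read off from that presentation. The latter is a much finer result, and its proof in \cite{Ne} draws on Schur-Weyl duality and on the structure of projective $\pe(m)$-modules.

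The element \eqref{eqZ} also gives a short route to the main application in \cite{Co}.

\begin{thmA}[Blocks of $\pe(m)$]\label{ThmB}
For $p=0$, the finite dimensional integrable $\pe(m)$-modules, taken up to parity shift, form a category with exactly $m+1$ blocks.
\end{thmA}

The upper bound is due to Chen \cite{Ch}. The lower bound was obtained in \cite[Theorem~4]{Co} from Theorem~\ref{ThmA} and the first fundamental theorem of \cite{DLZ}, and independently in \cite{B1} from decomposition numbers. We replace both tools by an instance of the tensor power trick.

Section~\ref{SecPrel} collects definitions and standard facts. In Section~\ref{SecLink} we classify the simple modules and link those with the same $2$-core. In Section~\ref{SecJM} we construct the central idempotents and complete the proof of Theorem~\ref{ThmA}. Section~\ref{SecPe} contains the proof of Theorem~\ref{ThmB}.

\section{Preliminaries}\label{SecPrel}

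\subsection{The periplectic Brauer category}
We recall the category $\cA$ of \cite{KT}, with the conventions of \cite{Co}.

\subsubsection{} The objects are the numbers $r\in\mN=\{0,1,\ldots\}$. The space $\Hom_{\cA}(r,r')$ has a basis of Brauer diagrams, that is, pairings of $r$ lower and $r'$ upper dots. A pair of lower dots is a \emph{cap} and a pair of upper dots is a \emph{cup}. The product $d_1d_2$ is formed by placing $d_1$ above $d_2$. It is zero if a loop appears, and it is the resulting diagram up to a sign otherwise. We set $A_r:=\End_{\cA}(r)$. The diagrams without cups and caps span the group algebra $\mk\mS_r\subset A_r$ of the symmetric group. We embed $A_r$ in $A_{r+1}$ by adding a vertical line on the right.

\subsubsection{} By \cite[\S3.1 and Theorem~3.2.1]{KT}, $\cA$ is a symmetric monoidal supercategory, with an even crossing and an odd cup and cap. Write $s_k$, $\cu_k$ and $\ca_k$ for the diagrams consisting of a crossing, cup or cap on the dots $k,k+1$, together with non-crossing lines, and put $\varepsilon_k:=\cu_k\ca_k$. The signs are governed by
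\begin{equation}\label{eqRel}
\begin{aligned}
s_k\cu_k&=\cu_k,&\qquad s_{k+1}\cu_k&=s_k\cu_{k+1},&\qquad \ca_k\cu_{k+1}&=1,\\
\ca_ks_k&=-\ca_k,& \ca_ks_{k+1}&=\ca_{k+1}s_k,& \ca_{k+1}\cu_k&=-1.
\end{aligned}
\end{equation}
An even morphism commutes with any morphism placed on other strands.

\subsubsection{}\label{SecJ} The diagrams in $A_r$ with a cap, or equivalently with a cup, span an ideal $J_r$, and $A_r=\mk\mS_r\oplus J_r$. We regard $\mk\mS_r$-modules as $A_r$-modules annihilated by $J_r$. Each diagram in $J_{r+2}$ can be written both as $g\ca_{r+1}w$ and as $w'\cu_{r+1}g'$, with $w,w'\in\mS_{r+2}$ and morphisms $g,g'$.

\subsection{Partitions and symmetric groups}
We refer to \cite{Ja, Ma} for this subsection.

\subsubsection{}\label{SecCore} The box in row $i$ and column $j$ of a Young diagram has content $j-i$. A \emph{domino} consists of two boxes sharing an edge. Removing dominoes from a partition for as long as possible, with a partition left at each step, yields its $2$-core. This is one of the staircases $\partial^i=(i,i-1,\ldots,1)$, for $i\in\mN$. Removing a domino does not change $\gamma$, and
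$$\gamma(\partial^i)=1-2+3-\cdots\pm i=(-1)^{i-1}\lceil i/2\rceil.$$
These numbers are distinct, so conditions (2) and (3) in Theorem~\ref{ThmA} are equivalent.

\subsubsection{} The simple $\mk\mS_r$-modules $L^0(\lambda)$ are indexed by the $p$-restricted partitions $\lambda\vdash r$. If $p\notin[2,n]$ and $r\le n$, then $\mk\mS_r$ is semisimple, and we write $e_\lambda$ for the central idempotent belonging to $L^0(\lambda)$. In this range, Young's seminormal form gives the following.
\begin{enumerate}
\item[(S1)] There is a common eigenvector in $L^0(\lambda)$ of the elements $\sum_{i<j}(i,j)$, for $1\le j\le r$, whose eigenvalues are the contents of the $r$ boxes of $\lambda$.
\item[(S2)] Let $\mu\vdash r+2\le n$ be obtained by adding a domino to $\lambda\vdash r$, and put $q:=e_\lambda e_\mu\in\mk\mS_{r+2}$. Then $q\ne0$, and $s_{r+1}q=qs_{r+1}$ equals $q$ for a horizontal domino and $-q$ for a vertical one.
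\end{enumerate}

\subsection{Idempotents}\label{SecIdem}
Let $A$ be a finite dimensional algebra and $e\in A$ an idempotent. The map $L\mapsto eL$ is a bijection from the classes of simple $A$-modules not annihilated by $AeA$ to the classes of simple $eAe$-modules, see \cite[\S6.2]{Gr}. Two simple $A$-modules lie in one block precisely when each central idempotent acts on them by the same scalar.

\section{Simple modules and linkage}\label{SecLink}

\subsection{Main results} In this section we prove the first assertion of Theorem~\ref{ThmA} and the implication (2)$\Rightarrow$(1).

\begin{prop}\label{PropSimple}
For any $p$, the simple $A_n$-modules $L(\lambda)=L_n(\lambda)$ are parametrised by the $p$-restricted partitions $\lambda$ with $|\lambda|\in\JJJ^0(n)$.
\end{prop}

\begin{prop}\label{PropLink}
If $p\notin[2,n]$, the block of $L(\lambda)$ depends only on the $2$-core of $\lambda$.
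\end{prop}

\subsection{Proof of Proposition~\ref{PropSimple}}
We have $A_1=\mk$. The ideal $J_2=\mk\varepsilon_1$ has square zero, so the simple modules of $A_2$ are those of $\mk\mS_2$.

Let $r\ge1$. Since $\ca_r\cu_{r+1}=1$ in $A_r$, the element $e:=\cu_{r+1}\ca_r\in J_{r+2}$ is an idempotent, and
$$eA_{r+2}e\;\to\; A_r,\qquad y\mapsto \ca_r\,y\,\cu_{r+1},$$
is an isomorphism. Each diagram in $J_{r+2}$ is a product $gh$ through the object $r$, and $gh=(g\ca_r)e(\cu_{r+1}h)$. Hence $J_{r+2}=A_{r+2}eA_{r+2}$. By \ref{SecIdem}, the simple $A_{r+2}$-modules are the modules $L_{r+2}(\lambda):=L^0(\lambda)$ for $p$-restricted $\lambda\vdash r+2$, together with one module $L_{r+2}(\lambda)$ satisfying $eL_{r+2}(\lambda)\cong L_r(\lambda)$ for each simple $A_r$-module $L_r(\lambda)$. Induction completes the proof. \qed

\subsection{Proof of Proposition~\ref{PropLink}}

\subsubsection{Central characters}\label{SecChi} Fix a central element $z_n\in A_n$. For $r<n$ in $\JJJ^0(n)$, define recursively $z_r:=\ca_rz_{r+2}\cu_{r+1}$. This is the image of $ez_{r+2}$ under the above isomorphism, so it is central in $A_r$. By the definition of $L(\lambda)$, for $\lambda\vdash r$, the scalar $\chi_\lambda$ by which $z_n$ acts on $L(\lambda)$ is the one by which $z_r$ acts on $L^0(\lambda)$. In other words,
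\begin{equation}\label{eqChi}
z_re_\lambda-\chi_\lambda e_\lambda\in J_r.
\end{equation}
For $f\in\Hom_{\cA}(r,r+2)$, centrality gives $z_{r+2}f=z_{r+2}(f\ca_r)\cu_{r+1}=fz_r$. In the same way, $fz_{r+2}=z_rf$ for $f\in\Hom_{\cA}(r+2,r)$.

\begin{lemma}\label{LemDomino}
If $\mu\vdash r+2$ is obtained by adding a domino to $\lambda\vdash r$, with $r,r+2\in\JJJ^0(n)$, then $\chi_\lambda=\chi_\mu$.
\end{lemma}
\begin{proof}
We write $s,\cu,\ca$ for $s_{r+1},\cu_{r+1},\ca_{r+1}$ and take $q=e_\lambda e_\mu$ as in (S2). Let $w\in\mS_{r+2}$. Since $e_\lambda$ is central in $A_r/J_r$, it commutes with $\ca we_\mu\cu\in A_r$ modulo $J_r$. This says that
\begin{equation}\label{eqSwap}
\ca qw\cu\;\equiv\;\ca wq\cu\pmod{J_r}.
\end{equation}

Suppose that the domino is horizontal. Put $f:=q\cu$, so $f=e_\mu f=fe_\lambda$, and let $N\subset\Hom_{\cA}(r,r+2)$ be the span of the diagrams with a cap. The elements $w\cu$, for $w$ in a set of representatives of $\mS_{r+2}/\langle s\rangle$, are linearly independent modulo $N$. As $qs=q\ne0$ and $p\ne2$, it follows that $f\notin N$. On the other hand, $\ca q=\ca sq=-\ca q$ vanishes. By \eqref{eqSwap} we get $\ca wf\in J_r$ for all $w$, and then \ref{SecJ} gives $J_{r+2}f\subset N$. Clearly also $fJ_r\subset N$. Now \eqref{eqChi} yields
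$$\chi_\mu f\;\equiv\; z_{r+2}f\;=\;fz_r\;\equiv\;\chi_\lambda f\pmod N,$$
so $\chi_\lambda=\chi_\mu$.

For a vertical domino, put $f:=\ca q$ and let $N\subset\Hom_{\cA}(r+2,r)$ be the span of the diagrams with a cup. From $sq=-q\neq0$ and $\ca s=-\ca$ we get $f\notin N$. This time $q\cu=0$, so \eqref{eqSwap} gives $fw\cu\in J_r$ and hence $fJ_{r+2}\subset N$. Therefore $\chi_\mu f\equiv fz_{r+2}=z_rf\equiv\chi_\lambda f$ modulo $N$.
\end{proof}

\subsubsection{} The relations $s_1\varepsilon_1=\varepsilon_1=-\varepsilon_1s_1$ and $\varepsilon_1^2=0$ show, for even $n$, that
$$\chi_{(2)}\varepsilon_1=z_2\varepsilon_1=\varepsilon_1z_2=\chi_{(1,1)}\varepsilon_1.$$
By removing dominoes we can reduce $\lambda$ to its $2$-core if that is non-empty, and to $(2)$ or $(1,1)$ otherwise. Thus $\chi_\lambda$ depends only on the $2$-core of $\lambda$, for every central $z_n$. \qed

\section{Jucys-Murphy elements and central idempotents}\label{SecJM}

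Throughout this section $p\notin[2,n]$, so in particular $p\neq2$, and we only consider objects $r\le n$.

\subsection{Definition and relations}
For $i\ne j$, put $t_{ij}:=w(s_1+\varepsilon_1)w^{-1}\in A_r$, where $w$ is any permutation with $w(1)=i$ and $w(2)=j$. In particular $t_{k,k+1}=s_k+\varepsilon_k$. The Jucys-Murphy elements of \cite{Co} are
$$x_j:=\sum_{i<j}t_{ij},\qquad 1\le j\le r,$$
so $x_1=0$. We abbreviate $u_k:=x_{k+1}-x_k$ and $\sigma_k:=x_{k+1}+x_k$.

\begin{lemma}\label{LemRel}
The elements $x_j$ commute with each other and satisfy the following.
\begin{enumerate}
\item Let $j\notin\{k,k+1\}$, and put $j'=j$ if $j<k$ and $j'=j-2$ if $j>k+1$. Then
$$s_kx_j=x_js_k,\qquad x_j\cu_k=\cu_kx_{j'},\qquad \ca_kx_j=x_{j'}\ca_k.$$
\item We have $u_k\cu_k=\cu_k$ and $\ca_ku_k=-\ca_k$.
\item We have $s_ku_k+u_ks_k=2$ and $s_k\sigma_k-\sigma_ks_k=2\varepsilon_k$. Hence $s_k$ commutes with $u_k^2$.
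\end{enumerate}
\end{lemma}
\begin{proof}
On three strands, $t_{13}=s_1t_{23}s_1=s_2t_{12}s_2$, and \eqref{eqRel} gives
\begin{align*}
(t_{13}+t_{23})\cu_1&=(s_1+1)t_{23}\cu_1=(s_1+1)(s_1-1)\cu_2=0,\\
\ca_1(t_{13}+t_{23})&=\ca_1t_{23}(1-s_1)=\ca_2(1+s_1)(1-s_1)=0,\\
(t_{13}-t_{12})\cu_2&=(s_2-1)t_{12}\cu_2=(s_2-1)(s_2+1)\cu_1=0,\\
\ca_2(t_{13}-t_{12})&=-\ca_2t_{12}(1+s_2)=\ca_1(1-s_2)(1+s_2)=0.
\end{align*}
Conjugation by $s_k$ permutes the terms of $x_j$ in (1). The terms which do not involve the strands $k,k+1$ slide past $\cu_k$ and $\ca_k$. The remaining terms occur only for $j>k+1$, and they cancel by the first two identities, placed on the strands $k,k+1,j$. This proves (1).

By the last two identities, placed on the strands $i,k,k+1$, only the term $t_{k,k+1}$ of $u_k$ contributes to the products in (2). As $\ca_k\cu_k=0$, this proves (2).

By definition $x_{k+1}=s_kx_ks_k+s_k+\varepsilon_k$. Therefore
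$$s_kx_{k+1}-x_ks_k=1+\varepsilon_k\qquad\mbox{and}\qquad x_{k+1}s_k-s_kx_k=1-\varepsilon_k.$$
The sum and the difference of these equations give (3).

Finally, (1) shows that $x_j$ commutes with $s_k$ and $\varepsilon_k$ for $k+1<j$, hence with $x_i$ for $i<j$.
\end{proof}

\subsection{Weights}

\subsubsection{}\label{SecWt} For $a=(a_1,\ldots,a_r)\in\mk^r$, let $1_a$ be the idempotent in the commutative subalgebra $\mk[x_1,\ldots,x_r]\subset A_r$ which projects onto the simultaneous generalised eigenspace with eigenvalues $a_1,\ldots,a_r$. We call $a$ a \emph{weight} if $1_a\ne0$. These idempotents are orthogonal and sum to $1$. For $r=0$, the only weight is the empty sequence.

An intertwiner preserves generalised eigenvalues. So, for a morphism $f$ and polynomials $P,Q$,
\begin{equation}\label{eqInt}
P(x)f=fQ(x)\quad\mbox{and}\quad 1_bf1_a\ne0\qquad\mbox{imply}\qquad P(b)=Q(a).
\end{equation}
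We call two elements of $\mk$ \emph{adjacent} if their difference is $\pm1$.

\begin{lemma}\label{LemPath}
Every non-zero entry of a weight is adjacent to an earlier entry.
\end{lemma}
\begin{proof}
Let $a$ be a weight with $d:=a_{k+1}-a_k\ne\pm1$. Choose $0\neq v\in A_r$ with $x_jv=a_jv$ for all $j$. Lemma~\ref{LemRel}(2) gives $(d+1)\ca_kv=0$, so $\varepsilon_kv=0$. The vector $v':=(ds_k-1)v$ is non-zero, since $(ds_k+1)v'=(d^2-1)v$. By Lemma~\ref{LemRel}(1) and (3),
$$u_kv'=-dv',\qquad \sigma_kv'=(a_k+a_{k+1})v',\qquad x_jv'=a_jv'\quad\mbox{for }j\ne k,k+1.$$
Hence exchanging $a_k$ and $a_{k+1}$ produces another weight. An entry which is adjacent to no earlier entry can thus be moved to the first position. It is then zero, because $x_1=0$.
\end{proof}

\subsubsection{}\label{SecPar} In the adjacency graph on $\mk$, the component of $0$ is a line if $p=0$ and a cycle of length $p>n$ otherwise. By Lemma~\ref{LemPath}, the entries of a non-empty weight $a$ form a connected set containing $0$. There are at most $n$ of them, so they span a path. Consequently, there is a unique way to call the values occurring in $a$ \emph{even} or \emph{odd} such that $0$ is even and adjacent values have opposite parity. For $p=0$ this is the usual parity of integers. We define
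$$\gamma(a):=\#\{j\mid a_j\mbox{ is even}\}-\#\{j\mid a_j\mbox{ is odd}\}\;\in\mZ.$$

\subsection{The central idempotents}
For $c\in\mZ$, we set
$$E_r(c):=\sum_{\gamma(a)=c}1_a\;\in A_r,$$
where $a$ runs over the weights in $\mk^r$.

\begin{thm}\label{ThmE}
Let $c\in\mZ$.
\begin{enumerate}
\item For $r,r'\le n$ and $f\in\Hom_{\cA}(r,r')$, we have $E_{r'}(c)f=fE_r(c)$. In particular, $E_n(c)$ is a central idempotent of $A_n$.
\item On $L(\lambda)$, the element $E_n(c)$ acts as $1$ if $\gamma(\lambda)=c$, and as $0$ otherwise.
\end{enumerate}
\end{thm}
\begin{proof}
Part (1), for all $c$ at once, states that $1_bf1_a=0$ whenever $\gamma(a)\ne\gamma(b)$. Up to sign, each diagram is a product of crossings, caps and cups between objects at most $n$, so we only need to treat those.

Suppose that $1_b\cu_k1_a\ne0$ or $1_a\ca_k1_b\ne0$. By \eqref{eqInt} and Lemma~\ref{LemRel}(1) and (2), the weight $b$ is obtained from $a$ by inserting two adjacent values in positions $k,k+1$. These have opposite parity. The other entries keep their parity, by the uniqueness in \ref{SecPar}. Hence $\gamma(a)=\gamma(b)$. This proves (1) for cups and caps, and therefore for $\varepsilon_k$.

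Now suppose that $\gamma(a)\ne\gamma(b)$ and $f:=1_bs_k1_a\neq0$. We have just shown that $1_b\varepsilon_k1_a=0$. By Lemma~\ref{LemRel}(1) and (3), $f$ thus commutes with $\sigma_k$, with $u_k^2$ and with all $x_j$ for $j\ne k,k+1$. By \eqref{eqInt}, these polynomials take the same values at $a$ and $b$. So $a$ and $b$ agree up to exchanging the entries in positions $k$ and $k+1$, which contradicts $\gamma(a)\ne\gamma(b)$. This proves (1).

For (2), take $z_n=E_n(c)$ in \ref{SecChi}. Then $z_r=E_r(c)$ by (1), so we must compute the scalar by which $E_r(c)$ acts on $L^0(\lambda)$, for $r=|\lambda|$. On this module $x_j$ acts as $\sum_{i<j}(i,j)$. By (S1) there is a common eigenvector whose weight $a$ lists the contents of $\lambda$. These contents fill an interval in $\mZ$ containing $0$, so the parity of \ref{SecPar} is their usual parity. Hence $\gamma(a)=\gamma(\lambda)$, and (2) follows.
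\end{proof}

\subsection{Proof of Theorem~\ref{ThmA}}
The simple modules are given by Proposition~\ref{PropSimple}. Theorem~\ref{ThmE} shows (1)$\Rightarrow$(3), paragraph~\ref{SecCore} shows (3)$\Rightarrow$(2), and Proposition~\ref{PropLink} shows (2)$\Rightarrow$(1). \qed

In particular, the non-zero $E_n(c)$ are exactly the block idempotents of $A_n$.

\section{Application to the periplectic Lie superalgebra}\label{SecPe}

In this section $p=0$. Let $V=V_0\oplus V_1$ be a superspace of dimension $m|m$ with a non-degenerate odd supersymmetric form, and let $\pe(m)\subset\End_{\mk}(V)$ be the Lie superalgebra preserving the form. Its even part is $\mathfrak{gl}(V_0)$. Let $\cF_m$ be the category of finite dimensional $\pe(m)$-modules which are integrable over $GL(V_0)$. We allow odd morphisms, so a module is identified with its parity shift.

\subsection{Tensor powers}

\subsubsection{} Take dual bases $\{v_i\}$ of $V_0$ and $\{v_{i'}\}$ of $V_1$. By \cite[Theorem~5.2.1]{KT}, there is a monoidal functor $F:\cA\to\cF_m$, contravariant in our conventions, with $F(r)=V^{\otimes r}$. It sends the crossing to the graded flip, the cup to the form, and the cap to $1\mapsto\sum_i(v_i\otimes v_{i'}-v_{i'}\otimes v_i)$. In terms of matrix units, $F(t_{12})$ equals
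$$\sum_{i,j}\Big((E_{ij}-E_{j'i'})\otimes(E_{ji}+E_{i'j'})-(E_{ij'}+E_{ji'})\otimes E_{j'i}+(E_{i'j}-E_{j'i})\otimes E_{ji'}\Big).$$
Thus $F(t_{12})\in\pe(m)\otimes\End_{\mk}(V)$, as was observed in \cite[\S4]{B1} and \cite[\S8]{Co}.

\subsubsection{} Let $Z$ be the operator which acts on each $V^{\otimes r}$ as the image under $F$ of
$$\sum_{c\in\mZ} c\,E_r(c)\;=\;\sum_{j=1}^r(-1)^{x_j}.$$
It is a diagonalisable even $\pe(m)$-endomorphism. By Theorem~\ref{ThmE}(1), it commutes with the contractions $F(\cu_k)$. If $E_r(c)\ne0$, then Theorem~\ref{ThmE}(2) and \ref{SecCore} give $|c|=\lceil i/2\rceil$ for some $i$ with $i(i+1)/2\le r$. Hence
\begin{equation}\label{eqBound}
c^2\le r\qquad\mbox{for every eigenvalue $c$ of $Z$ on $V^{\otimes r}$.}
\end{equation}

\begin{lemma}\label{LemAll}
The operator $Z$ commutes with every $\pe(m)$-morphism between tensor powers of $V$.
\end{lemma}
\begin{proof}
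Let $y\in V^{\otimes r}$ be invariant and let $v$ lie in any tensor power of $V$. The operator $\sum_{i\le r}F(t_{i,r+j})$ acts on the first $r$ factors through $\pe(m)$, so it annihilates $y\otimes v$. Hence $F(x_{r+j})(y\otimes v)=y\otimes F(x_j)v$, and therefore
$$Z(y\otimes v)=Zy\otimes v+y\otimes Zv.$$
If $y\neq0$ and $Zy=cy$, then $y^{\otimes N}$ is an eigenvector with eigenvalue $Nc$. By \eqref{eqBound}, we have $N^2c^2\le Nr$ for all $N$, so $c=0$. Since $Z$ is diagonalisable and preserves the space of invariants, it vanishes on that space. Thus $Z$ commutes with $v\mapsto y\otimes v$ for every invariant $y$. As the form is non-degenerate, every homogeneous morphism between tensor powers is such a map followed by contractions.
\end{proof}

\subsection{Proof of Theorem~\ref{ThmB}}

\subsubsection{The lower bound} The category $\cF_m$ has enough projectives, and these are injective, see \cite[\S3.2]{B1}. Since $V$ is a faithful representation of the periplectic supergroup and $V^\ast\cong V$, every object is a subquotient of a sum of tensor powers of $V$. A subquotient which is both projective and injective splits off. We can therefore realise each indecomposable projective $P$ as a direct summand of some $V^{\otimes r}$.

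By Lemma~\ref{LemAll}, $Z$ preserves this summand. Being diagonalisable, it acts there by a scalar $c(P)$. By the same lemma, $c(P)=c(P')$ whenever there is a non-zero morphism $P\to P'$. So $c(P)$ depends only on the block of $P$. Each eigenspace of $Z$ receives a non-zero morphism from some $P$, so each eigenvalue is of the form $c(P)$.

On the subspace $V_0^{\otimes r}$ the contractions vanish, so $A_r$ acts on it through $\mk\mS_r$. By classical Schur-Weyl duality, it contains $L^0(\lambda)$ for each $\lambda\vdash r$ with at most $m$ rows. Hence the $m+1$ distinct numbers $\gamma(\partial^0),\ldots,\gamma(\partial^m)$ are eigenvalues of $Z$, and there are at least $m+1$ blocks.

\subsubsection{The upper bound} This is Chen's result \cite[\S5]{Ch}, and we include a proof for completeness. Grade all modules by the action of the identity matrix in $\mathfrak{gl}(V_0)$. For $\alpha=(\alpha_1\ge\cdots\ge\alpha_m)\in\mZ^m$, let $M(\alpha)$ be the simple $GL(V_0)$-module with highest weight $\alpha$. We recall the following from \cite[\S\S2.2 and 3.1]{B1}. The simple objects of $\cF_m$ are the modules $\cL(\alpha)$ with lowest component $M(\alpha)$. The module $\cL(\alpha)$ is the top of the thick Kac module and the socle of the thin Kac module. These two indecomposable modules restrict to $GL(V_0)$ as
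$$\Lambda(S^2V_0)\otimes M(\alpha)\qquad\mbox{and}\qquad\Lambda(\Lambda^2V_0)\otimes M(\alpha).$$

Encode $\alpha$ by the set $B(\alpha)=\{\alpha_i-i\}$. Suppose that $B(\beta)$ arises by replacing some $b\in B(\alpha)$ with $b+2\notin B(\alpha)$. Then $\beta$ is obtained from $\alpha$ by adding $2$ to one entry, or $1$ to two equal entries. By Pieri's rule, $M(\beta)$ occurs in exactly one of $S^2V_0\otimes M(\alpha)$ and $\Lambda^2V_0\otimes M(\alpha)$. It therefore occurs in one of the two Kac modules, but not in their common constituent $\cL(\alpha)$. The constituent containing it is zero in lower degrees, so it is $\cL(\beta)$. Thus $\cL(\alpha)$ and $\cL(\beta)$ lie in one block.

These moves and their inverses connect any two $m$-element subsets of $\mZ$ with the same number of odd elements. So there are at most $m+1$ blocks. \qed

\end{document}
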